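\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{A short proof that $1$-intersecting curves have $O(n^{3/2})$ tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ Jordan arcs in the plane, no three of which pass through the same point.
Ackerman and Keszegh proved that there are $O(n^{5/3})$ tangent pairs if every two arcs meet at most once, and $O(n^{3/2})$ tangent pairs if every two arcs meet exactly once.
We give a short proof that the bound $O(n^{3/2})$ already holds under the first, weaker assumption. This implies both results.
The proof uses only elementary facts about plane graphs, the Jordan curve theorem and the Cauchy--Schwarz inequality.
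For arcs that pairwise meet at most $k$ times the same argument gives $O_k(n^{2-1/(k+1)})$ tangencies, improving a bound of Keszegh and P\'alv\"olgyi.
\end{abstract}

\section{Introduction}

Counting tangencies is a basic extremal problem about arrangements of curves.
It is closely related to counting point-line incidences, unit distances, and faces of size two in an arrangement.

In this paper a \emph{curve} is a Jordan arc in the plane.
In every family that we consider, two curves have finitely many common points and no point lies on three curves.
A family is \emph{$k$-intersecting} if no two of its curves have more than $k$ common points, and it is \emph{precisely $1$-intersecting} if every two have exactly one.
Two curves \emph{touch}, or form a \emph{tangency}, if they have a single common point and do not cross there.
Much of the work on the subject is motivated by the following conjecture (see~\cite{AK}).

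\begin{conjecture}[Pach]\label{conj:pach}
	A precisely $1$-intersecting family of $n$ curves has $O(n)$ tangencies.
\end{conjecture}

The conjecture is known for $x$-monotone curves~\cite{AK24}, and for curves whose endpoints lie in a bounded number of cells of the arrangement~\cite{GHK}.
If disjoint pairs are allowed, then there can be $\Omega(n^{4/3})$ tangencies~\cite{PS,AK}.
Keszegh and P\'alv\"olgyi~\cite{KP} bounded the number of tangencies among $n$ $k$-intersecting curves by $O_k(n^{2-1/(k+3)})$, which is $O(n^{7/4})$ for $k=1$.
Ackerman and Keszegh recently improved on this.

\begin{theorem}[\cite{AK}]\label{thm:AK}
	A $1$-intersecting family of $n$ curves has $O(n^{5/3})$ tangencies.
	If it is precisely $1$-intersecting, then it has $O(n^{3/2})$ tangencies.
\end{theorem}

Their proof first treats \emph{grounded} curves, which have an endpoint on a common curve.
This step combines a topological case analysis with a lemma of Pinchasi and Radoi\v{c}i\'c~\cite{PR} and the theorem of Janzer, Janzer, Methuku and Tardos~\cite{JJMT} on intersection-reverse sequences.
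The general case is then deduced from an extension of a theorem of Erd\H{o}s and Simonovits~\cite{ES}.
We use none of these tools, and we obtain a statement that contains both parts of Theorem~\ref{thm:AK}.

\begin{theorem}\label{thm:main}
	A $1$-intersecting family of $n$ curves has $O(n^{3/2})$ tangencies.
\end{theorem}

Here is the idea.
We draw a connected graph $\Gamma$ that cuts the curves into $O(n)$ pieces and leaves few of their endpoints in each of its faces.
Any two pieces turn out to be touched by at most eight pieces that have both ends on $\Gamma$, so such pieces take part in only $O(n^{3/2})$ tangencies.
Every other piece contains an original endpoint, and these are handled by induction, one face at a time.

With minor changes the proof also improves the bound of~\cite{KP} for every $k$.

\begin{theorem}\label{thm:k}
	For every $k\ge 1$, a $k$-intersecting family of $n$ curves has $O_k(n^{2-\frac{1}{k+1}})$ tangencies.
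\end{theorem}

\begin{table}[h]
	\centering
	\renewcommand{\arraystretch}{1.25}
	\begin{tabular}{|c|c|c|}
		\hline
		& previous bound & this paper \\ \hline
		precisely $1$-intersecting & $O(n^{3/2})$ \cite{AK} & $O(n^{3/2})$ \\ \hline
		$1$-intersecting & $O(n^{5/3})$ \cite{AK} & $O(n^{3/2})$ \\ \hline
		$k$-intersecting, $k\ge 2$ & $O_k(n^{2-1/(k+3)})$ \cite{KP} & $O_k(n^{2-1/(k+1)})$ \\ \hline
	\end{tabular}
	\caption{Upper bounds for tangencies among $n$ curves.}
\end{table}

\paragraph{Related work.}
Our overall scheme comes from the $x$-monotone case.
Pach and Sharir~\cite{PS} partition the plane into cells, distinguish `long' and `short' curves in each cell, and bound the long-short pairs by excluding a complete bipartite graph.
Treating the short curves by induction is an idea of Ackerman and Keszegh~\cite[Section~4]{AK}.
They also proved the bound of Theorem~\ref{thm:k} for bi-infinite $x$-monotone curves.
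What we add is a version of this scheme that needs no monotonicity, the main point being Proposition~\ref{prop:eight}.

Lemma~\ref{lem:meet} is a variant of the observation in~\cite[Section~3]{AK} that two grounded curves which touch a third one in the same way cannot cross afterwards.
A relative of Proposition~\ref{prop:eight} is due to Fuladi and Saghafian~\cite{FS}: the tangency graph of precisely $1$-intersecting bi-infinite curves has no $4$-cycle.
They also derived from~\cite{JJMT} the bound $O(n^{3/2})$ for $1$-intersecting bi-infinite curves.

Lemma~\ref{lem:cut} is an instance of the fundamental cycle method of Lipton and Tarjan~\cite{LT}.
Its use of shortest paths in an intersection graph is familiar from the study of string graphs, see, e.g.,~\cite{GGJKK}.
Much finer partitions for arbitrary curves were obtained from planar separators by Suk and Zhou~\cite{SZ1,SZ2}, and a reduction to curves grounded at both ends appears in the work of Fox, Pach and Suk~\cite{FPS}.
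We need only a crude partition, which we construct directly.

\paragraph{Organization.}
Section~\ref{sec:tools} contains the two lemmas on which the proof rests.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:one} and Theorem~\ref{thm:k} in Section~\ref{sec:k}.

\section{Notations and Tools}
\label{sec:tools}

The endpoints and intersection points of a family $\C$, together with the subcurves between consecutive such points, form a plane graph $G(\C)$.
A homeomorphism of the plane makes all its edges polygonal, so we assume that all arcs are polygonal.
A set is called \emph{connected} if it contains a polygonal arc between any two of its points.
We identify a plane graph with the union of its vertices and edges.
The part of an arc $c$ between its points $p$ and $q$ is denoted by $c[p,q]$.
Endpoints are counted with multiplicity, so $n$ curves have $2n$ endpoints.

We use two textbook facts (see, e.g.,~\cite{MT}).
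First, a simple plane graph with at least three vertices can be completed to a triangulation by adding edges.
Second, let $S$ be a spanning tree of a connected plane graph.
Then the duals of the edges outside $S$ form a spanning tree $S^*$ of the dual graph.
Moreover, if the path in $S^*$ between two faces uses the dual of an edge $uv$, then the unique cycle in $S+uv$ separates these two faces.

\begin{lemma}\label{lem:cut}
	There is a constant $M\ge 1$ with the following property.
	For every $1$-intersecting family $\C$ of $n\ge 2$ curves with a connected union, there is a connected plane graph $\Gamma$ such that:
	\begin{enumerate}
		\item[(i)] $\Gamma$ contains at most $Mn$ intersection points of $\C$, and the sets $c\setminus\Gamma$, $c\in\C$, have at most $Mn$ components in total;
		\item[(ii)] every face of $\Gamma$ contains at most $n/16$ endpoints of curves of $\C$.
	\end{enumerate}
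\end{lemma}

\begin{proof}
	The graph $G=G(\C)$ is connected and has at least three vertices. It is simple because two curves meet at most once.

	We first show that any two vertices $u,v$ of $G$ are joined by a path with at most $4n$ vertices.
	Take a shortest sequence of curves $c_1,\dots,c_m$ such that $u\in c_1$, $v\in c_m$, and consecutive curves meet.
	No curve of $\C$ meets both $c_i$ and $c_j$ with $j\ge i+3$, since it could then replace $c_{i+1},\dots,c_{j-1}$.
	Hence each curve meets at most three of the $c_i$, and $c_1\cup\dots\cup c_m$ contains at most $3n$ intersection points.
	This union contains a path from $u$ to $v$. Its inner vertices are intersection points, so it has at most $3n+2\le 4n$ vertices.

	Let $S$ be a breadth-first search tree of $G$, with root $o$.
	Complete $G$ to a triangulation, and let $S^*$ be the dual tree, whose nodes are the triangles.
	Charge each of the $2n$ endpoints to one triangle incident to it, and root $S^*$ arbitrarily.
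	As long as the remaining part of $S^*$ has charge greater than $n/16$, choose a deepest node whose remaining subtree has charge greater than $n/16$, \emph{mark} this node, and discard its subtree.
	Fewer than $32$ triangles get marked, and every component of $S^*$ minus the marked nodes has charge at most $n/16$.

	Let $\Gamma$ consist of the boundaries of the marked triangles and the paths in $S$ from their corners to $o$.
	Then $\Gamma$ is connected and has at most $31\cdot 3\cdot 4n=372n$ vertices.
	A curve $c$ meets $\Gamma$ in a union of vertices and edges of $G$. So if it contains $s$ vertices of $\Gamma$, then $c\setminus\Gamma$ has at most $s+1$ components.
	As each vertex lies on at most two curves, (i) holds with $M=745$.

	For (ii), note that an endpoint outside $\Gamma$ is charged to an unmarked triangle, and lies in the same face of $\Gamma$ as the interior of that triangle.
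	Consider two triangles in different components of $S^*$ minus the marked nodes.
	The path between them in $S^*$ uses the dual of a side $uv$ of a marked triangle.
	The cycle in $S+uv$ separates them, and it is contained in $\Gamma$.
	Thus all the endpoints in one face of $\Gamma$ are charged to a single component, and there are at most $n/16$ of them.
\end{proof}

The second lemma forces two sets to meet.

\begin{lemma}\label{lem:meet}
	Let $D$ be an arc with endpoints $p$ and $p'$.
	Let $a$ and $a'$ be oriented arcs that pass through $p$ and $p'$, respectively, such that $D$ emanates from the left side of both or from the right side of both.
	Let $X$ and $Y$ be connected sets disjoint from $D$.
	Suppose that $X$ contains a portion of $a$ immediately before $p$ and a portion of $a'$ immediately before $p'$, and that $Y$ contains portions immediately after these points.
	Then $X\cap Y\neq\emptyset$.
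\end{lemma}

\begin{figure}[t]
	\centering
	\begin{tikzpicture}[>=stealth]
		\fill[gray!15] (0,0)--(3,0)--(3,-1)--(4,-1)--(4,1.4)--(0,1.4)--cycle;
		\draw[very thick] (0,0)--node[above]{$D$}(3,0);
		\draw[->] (0,0.9)--(0,-0.9) node[left]{$a$};
		\draw[->] (3,-0.9)--(3,0.9) node[left]{$a'$};
		\draw[dashed] (0,0.9)--(0,1.4)--(4,1.4)--node[right]{an arc in $X$}(4,-1)--(3,-1)--(3,-0.9);
		\fill (0,0) circle (2pt) node[left]{$p$};
		\fill (3,0) circle (2pt) node[right]{$p'$};
	\end{tikzpicture}
	\caption{The arcs $a$ and $a'$ continue on opposite sides of $J$, the boundary of the shaded region.}
	\label{fig:meet}
\end{figure}

\begin{proof}
	By symmetry, assume that $D$ emanates from the left sides.
	Since $X$ is connected, $X\cup D$ contains a simple closed curve $J$ that arrives at $p$ along $a$, follows $D$, and leaves $p'$ backwards along $a'$; see Figure~\ref{fig:meet}.
	When we traverse $J$ in this direction, we turn off $a$ to the left at $p$, so the continuation of $a$ starts on our right.
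	When we traverse $J$ in the opposite direction, we turn off $a'$ to the left at $p'$, so the continuation of $a'$ starts on our right.
	Therefore the two continuations start on opposite sides of $J$.
	By the Jordan curve theorem $Y$ meets $J$, and since $Y$ avoids $D$, it meets $X$.
\end{proof}

\section{Arbitrary $1$-intersecting curves}
\label{sec:one}

Let $\C$ and $\Gamma$ be as in Lemma~\ref{lem:cut}.
A \emph{piece} is a component of $c\setminus\Gamma$ for some $c\in\C$.
It is \emph{short} if it contains an endpoint of $c$, and \emph{long} otherwise.
Thus a long piece is an open arc whose two ends are on $\Gamma$.
Two pieces meet at most once, and no three share a point.
Every tangency of $\C$ that is not on $\Gamma$ is a tangency between two pieces.

\begin{proposition}\label{prop:eight}
	For any two distinct pieces $e$ and $f$, at most eight long pieces touch both $e$ and $f$.
\end{proposition}

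\begin{proof}
	Let $a$ be a long piece that touches $e$ at $p$ and $f$ at $q$. Orient $a$ from $p$ towards $q$.
	Since $e$ and $f$ do not cross $a$, each of them lies on one side of $a$ near its touching point.
	The \emph{type} of $a$ records these two sides, as well as the component of $e\setminus f$ that contains $p$.
	There are at most $2\cdot2\cdot2=8$ types.

	Suppose that another long piece $a'$, touching $e$ at $p'$ and $f$ at $q'$, has the same type.
	Then the arcs $D=e[p,p']$ and $D'=f[q,q']$ are disjoint, because $D$ avoids $f$.
	Let $a_0,a_1,a_2$ be the components of $a\setminus\{p,q\}$ in their order along $a$, and define $a'_0,a'_1,a'_2$ likewise.
	These six open arcs avoid $\Gamma$, $D$ and $D'$.

	Apply Lemma~\ref{lem:meet} to $D$, with
	\[
		X=\Gamma\cup a_0\cup a'_0 \qquad\text{and}\qquad Y=a_1\cup a'_1\cup D'.
	\]
	Both sets avoid $D$. They are connected, because $a_0$ and $a'_0$ have an end on $\Gamma$, while $a_1$ and $a'_1$ have an end on $D'$.
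	So $X$ meets $Y$, and the only way this can happen is that
	\[
		a_0\cap a'_1\neq\emptyset \qquad\text{or}\qquad a_1\cap a'_0\neq\emptyset.
	\]
	Next apply the lemma to $D'$, with $X=D\cup a_1\cup a'_1$ and $Y=a_2\cup a'_2\cup\Gamma$. In the same way we get
	\[
		a_1\cap a'_2\neq\emptyset \qquad\text{or}\qquad a_2\cap a'_1\neq\emptyset.
	\]
	The sets $a_i\cap a'_j$ are pairwise disjoint, so $a$ and $a'$ meet twice, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We show by induction on $n$ that there are at most $Kn^{3/2}$ tangencies, where $K=10M^{3/2}$.
	This is clear for $n\le 1$.
	If the union of the curves is disconnected, we apply the induction hypothesis to each component and add up the bounds.
	Otherwise, let $\Gamma$ be given by Lemma~\ref{lem:cut} and let $N\le Mn$ be the number of pieces.
	There are three kinds of tangencies.

	\smallskip\noindent\emph{Tangencies on $\Gamma$.}
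	By Lemma~\ref{lem:cut}(i) there are at most $Mn$ of these.

	\smallskip\noindent\emph{Tangencies involving a long piece.}
	Let $d(a)$ be the number of pieces that touch $a$, and let $a$ range over the long pieces with $d(a)\ge1$.
	Proposition~\ref{prop:eight} gives $\sum_a d(a)(d(a)-1)\le 8N^2$. Hence, by the Cauchy--Schwarz inequality,
	\[
		\sum_a d(a)\le N+\Big(N\sum_a (d(a)-1)^2\Big)^{1/2}\le N+\sqrt{8}\,N^{3/2}\le 4(Mn)^{3/2}.
	\]

	\smallskip\noindent\emph{Tangencies between two short pieces.}
	Two such pieces lie in the same face of $\Gamma$.
	Let $n_i$ be the number of short pieces in the $i$th face.
	Each of them contains an endpoint, so $\sum_i n_i\le 2n$, and $n_i\le n/16$ by Lemma~\ref{lem:cut}(ii).
	Trimming the short pieces slightly at their open ends turns them into $1$-intersecting curves with the same tangencies.
	By induction, the number of these tangencies is at most
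	\[
		\sum_i Kn_i^{3/2}\le K\sqrt{n/16}\,\sum_i n_i\le \frac K2\, n^{3/2}.
	\]

	Altogether there are at most $5M^{3/2}n^{3/2}+\frac K2 n^{3/2}=Kn^{3/2}$ tangencies.
\end{proof}

\section{Arbitrary $k$-intersecting curves}
\label{sec:k}

Lemma~\ref{lem:cut} holds for $k$-intersecting families with $M=O(k)$.
Indeed, subdivide every edge of $G(\C)$ once to make the graph simple.
The union $c_1\cup\dots\cup c_m$ now contains at most $3kn$ intersection points, so any two vertices are joined by a path with $O(kn)$ vertices. The rest of the proof is unchanged.
We define pieces as before; two of them now meet at most $k$ times.

\begin{proposition}\label{prop:k}
	For any $k+1$ distinct pieces $e_1,\dots,e_{k+1}$, at most $(k+1)!\,(2k^2+2)^{k+1}$ long pieces touch all of them.
\end{proposition}

\begin{proof}
	Orient each such long piece $a$ arbitrarily, and let $p_i$ be its only common point with $e_i$.
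	The type of $a$ records the order of the points $p_i$ along $a$.
	It also records, for each $i$, the side of $a$ on which $e_i$ lies near $p_i$ and the component of $e_i\setminus\bigcup_{j\ne i}e_j$ that contains $p_i$.
	There are at most $k^2+1$ such components for each $i$, so it suffices to show that no type occurs twice.

	Suppose that $a$ and $a'$ have the same type. Relabel so that both meet $e_1,\dots,e_{k+1}$ in this order, at the points $p_i$ and $p'_i$, respectively.
	The arcs $D_i=e_i[p_i,p'_i]$ are pairwise disjoint and avoid $\Gamma$. Put $D_0=D_{k+2}=\Gamma$.
	Deleting the touching points splits $a$ into open arcs $a_0,\dots,a_{k+1}$, where $a_i$ runs from $D_i$ to $D_{i+1}$, and splits $a'$ likewise.
	For $1\le i\le k+1$, apply Lemma~\ref{lem:meet} to $D_i$ with
	\[
		X=D_{i-1}\cup a_{i-1}\cup a'_{i-1}\qquad\text{and}\qquad Y=a_i\cup a'_i\cup D_{i+1}.
	\]
	The sets $D_{i-1}$ and $D_{i+1}$ are disjoint, since $k\ge1$, and they avoid all the open arcs.
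	Hence $a_{i-1}$ meets $a'_i$ or $a_i$ meets $a'_{i-1}$.
	Different values of $i$ give different points, so $a$ and $a'$ meet at least $k+1$ times, a contradiction.
\end{proof}

We replace the Cauchy--Schwarz step by the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}.
It states that if a bipartite graph has at most $N$ vertices on each side, and every $s$ vertices on one specified side have at most $t$ common neighbors, then it has $O_{s,t}(N^{2-1/s})$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
	Let $\beta=2-\frac1{k+1}\ge\frac32$. We prove the bound $K_kn^\beta$ by induction, and as before we may assume that $n\ge2$ and that the union of the curves is connected.
	There are $O_k(n)$ pieces and $O_k(n)$ tangencies on $\Gamma$.
	Consider the bipartite graph with the long pieces on one side, a copy of all the pieces on the other side, and an edge for every touching pair.
	By Proposition~\ref{prop:k} and the K\H{o}v\'ari--S\'os--Tur\'an theorem, it has $O_k(n^\beta)$ edges.
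	So at most $L_kn^\beta$ tangencies lie on $\Gamma$ or involve a long piece, where $L_k$ depends only on $k$.
	By induction, the number of tangencies between short pieces is at most
	\[
		\sum_i K_kn_i^\beta\le K_k(n/16)^{\beta-1}\cdot 2n\le \frac{K_k}2\,n^\beta.
	\]
	Taking $K_k=2L_k$ completes the proof.
\end{proof}

\paragraph{Remarks:}
\begin{itemize}
	\item Theorem~\ref{thm:main} contains the $O(n^{3/2})$ bounds for grounded curves in~\cite{AK} and, after truncation, for bi-infinite curves in~\cite{FS}. It does not imply the sharper bounds of~\cite{AK} for $x$-monotone curves.
	\item Conjecture~\ref{conj:pach} is not settled by our argument, which makes no use of the assumption that all pairs meet. For $1$-intersecting curves a gap remains between $\Omega(n^{4/3})$ and $O(n^{3/2})$.
\end{itemize}

\end{document}
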